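\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\co}{\colon\thinspace}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CL}{\mathcal{L}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Geo}{Theorem \ref{th:geo}}
\newtheorem*{Alg}{Theorem \ref{th:alg}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Relative twisting and short loops]{Relative twisting and short
loops in Outer space: a combinatorial proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clay and Pettet showed that if two marked graphs have large twist
relative to a loop, then the loop becomes short along some geodesic
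joining them in Outer space. We prove this from two elementary lemmas
about trees, using one geodesic for all loops. An example shows that
the additive constant is optimal. The same lemmas show that a fully
irreducible outer automorphism with large algebraic twist has a
periodic axis that enters the thin part.
\end{abstract}
\maketitle

\section{Introduction}\label{sc:intro}

Outer space $CV_k$, introduced by Culler and Vogtmann \cite{CV},
parametrizes marked metric graphs of volume one whose fundamental
group is the free group $F_k$. It carries the asymmetric Lipschitz
metric \cite{FM}, and many questions about this metric are suggested
by Teichm\"uller theory. One of them is how to tell from the endpoints
of a geodesic which loops become short along it. For Teichm\"uller
geodesics this was answered by Rafi \cite{Rafi}; one sufficient
condition is that the endpoints differ by many twists about the curve.

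Clay and Pettet \cite{CP} found two versions of this condition for
free groups. Each forces a geodesic to meet the set $CV_k^\epsilon$ of
graphs having a loop shorter than $\epsilon$. Their geometric twist
was later used by G\"ultepe \cite{Gul} and by Qing and Rafi \cite{QR},
but we know of no second proof of their results. The purpose of this
paper is to give a short one. Throughout, $n$ and $N$ are positive
integers and $a\in F_k$ is nontrivial.

\medskip\noindent{\bf Geometric:} The twist $\tau_a(G,G')$ of two
graphs is the number of periods of $a$ spanned by a slice of their
Guirardel core (Definition \ref{def:geo}). The main theorem is the
following \cite[Theorem 5.2]{CP}.

\begin{Geo}
Any $G,G'\in CV_k$ are joined by a geodesic with the following
property. Whenever $\tau_a(G,G')\geq n+2$, the geodesic contains a
graph $G_0$ with $\ell_{G_0}(a)<1/n$.
\end{Geo}

Here the geodesic does not depend on $a$, as it does in \cite{CP}. The
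normalization of the twist needs a comment. A slice that meets the
edges $a^{m_0}e,\dots,a^{m_1}e$ is assigned the twist $m_1-m_0$ in the
proof of \cite[Proposition 3.5]{CP}, whereas \cite[Definition 3.4]{CP}
counts these edges and so gives one more. We use $m_1-m_0$. This
choice is forced: Section \ref{sc:example} shows that with the other
one the theorem is false for every $n$.

\medskip\noindent{\bf Algebraic:} For a fully irreducible
$\phi\in\Out F_k$, the twist $\tau_a(T_-,\Lambda_-)$ is the number of
periods for which leaves of the unstable lamination can follow the
axis of $a$ in the unstable tree (Definition \ref{def:alg}).

\begin{Alg}
Let $\phi$ be fully irreducible with $\tau_a(T_-,\Lambda_-)>n+2$, and
let $G$ be a train-track for $\phi$. For some $j\geq0$ and $m\geq1$
there is a $\phi^m$--periodic axis $\CL$ through $G$ that contains a
graph $G_0$ with $\ell_{G_0}(\phi^{-j}(a))<1/n$. Thus $\CL$ meets
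$CV_k^{1/n}$, and $a$ itself is shorter than $1/n$ at a point of the
axis $\CL\phi^{-j}$.
\end{Alg}

The hypothesis in \cite[Theorem 5.3]{CP} is the stronger inequality
$\tau_a(T_-,\Lambda_-)\geq n+4$. On the other hand, the conclusion
there, read strictly, has $j=0$ and $m=1$. We do not prove that
refinement. The argument of \cite{CP} does not give it either, since
it replaces $G$ by a translate \cite[Proposition 4.6]{CP} and then
folds a power of the train-track map in a specially chosen order.

\medskip
The plan of both proofs is due to Clay and Pettet: find a vanishing
path that winds many times around $a$, fold until $a$ is legal, and
compare the part of the path that still follows $a$ with the volume.
We carry out the steps differently.

In \cite{CP} the folds are adapted to $a$, and their effect on the
vanishing path is controlled by a case analysis that is left to the
reader. We fold entire gates, in any order. The vanishing path then
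cannot let go of an illegal turn of $a$, so only one period is lost
(Lemma \ref{lem:fold}). Folding entire gates is a discrete variant of
the fast, or greedy, folding of \cite{FM,BF}, and the idea of tracing
an illegal turn backwards along such a path appears in
\cite[Lemma 3.1]{BF}. The comparison with the volume is a count of the
leaves of a finite tree (Lemma \ref{lem:count}). This count is needed
only for the optimal constant. Bounded backtracking, which is used at
this point in \cite{CP}, loses a factor of two, because a legal
segment can be cancelled from both ends.

In the algebraic case, \cite{CP} obtains the vanishing path from the
stable tree, the Levitt--Lustig map $\mathcal Q$ \cite{LL}, the
structure of Nielsen paths, and a semicontinuity property of the
twist. We replace all of these by the pigeonhole principle.

Section \ref{sc:prelim} fixes notation and constructs the geodesics.
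Sections \ref{sc:geo} and \ref{sc:alg} each define a twist and extract
a vanishing path from it. The two lemmas and the theorems are proved
in Section \ref{sc:small}. Section \ref{sc:example}, which is not used
in the proofs, contains the example.

\section{Preliminaries}\label{sc:prelim}

\subsection{Outer space}\label{ssc:cv}

We pass freely between a marked metric graph $G$ and its universal
cover $T=\widetilde G$, a simplicial tree with a free minimal action
of $F_k$. We write $\vol(T)$ for the total length of $G$, and
$\ell_G(a)=\ell_T(a)$ for the translation length of $a$. A graph
determines a point of $CV_k$ by rescaling to volume one, and
$\Out F_k$ acts so that $\ell_{G\phi}(a)=\ell_G(\phi(a))$.

All maps between trees are equivariant and piecewise linear. A map
$f\co T\to T'$ is a quasi-isometry that induces the identity on
$\partial F_k$. By bounded cancellation \cite{Cooper}, $f([x,y])$
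stays within a uniform distance of $[f(x),f(y)]$. By a theorem of
White (see \cite{FM}), the least Lipschitz constant of such a map
exists and equals
\[ \sigma(T,T')=\max_{1\neq b\in F_k}\ell_{T'}(b)/\ell_T(b). \]
On graphs of volume one, the Lipschitz metric is $d_L=\log\sigma$.

Following \cite{CP}, a segment $[x,y]\subset T$ is a \emph{vanishing
path} of $f$ if $f(x)=f(y)$. A segment or line \emph{$N$--covers} $a$
if it contains points $w$ and $a^Nw$ of the axis of $a$.

\subsection{Gates and folds}\label{ssc:folds}

A map $f\co S\to T'$ of equivariantly subdivided trees is a
\emph{morphism} if it takes each edge isometrically onto an edge. A
\emph{gate} is a maximal set of oriented edges of $S$ with the same
initial vertex and the same image. A \emph{turn} is a pair of distinct
edges with the same initial vertex. It is \emph{illegal} if the two
edges are in one gate. A segment or line with no illegal turn is
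\emph{legal}, and $f$ is isometric on it.

Unless $f$ is an isometry, some gate $D$ has more than one edge. To
\emph{fold the gate} $D$ is to identify all the edges of $bD$ with one
another, for each $b\in F_k$. This is a composition of Stallings folds
\cite{St}. It gives a map $q\co S\to S_1$ and a morphism $S_1\to T'$.
Since $S_1$ has fewer orbits of edges, we reach $T'$ after finitely
many gate folds. If every vertex of $S$ has at least two gates, then
the same holds at each stage, so all the trees are minimal. We will
use the following fact, which holds because no element of $F_k$ flips
an edge of $T'$:
\begin{equation}\label{eq:flip}
\text{no edge belongs to $F_kD$ with both of its orientations.}
\end{equation}

\subsection{Geodesics in Outer space}\label{ssc:geodesics}

Let $G,G'\in CV_k$ have universal covers $T,T'$, and rescale $T'$ so
that $\sigma(T,T')=1$. Among the $1$--Lipschitz maps $T\to T'$ that
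are linear on edges, choose $f$ to minimize the sum, over orbits of
edges, of the lengths of their images. Such an $f$ exists by
Arzel\`a--Ascoli. Shrink each edge of $T$ to the length of its image,
which may be zero, and call the result $S_0$. Subdivide $T'$ at the
midpoints of its edges and at the images of vertices, and subdivide
$S_0$ at the preimages of all vertices. Then $f$ induces a morphism
$S_0\to T'$. No vertex has only one gate, since pushing its image into
that gate would reduce the sum.

Now fold gates, in any order, until $T'$ is reached. Performing the
shrinking and the folds continuously, we get a path from $T$ to $T'$
along which no translation length increases. An element that realizes
$\sigma(T,T')$ has constant length. Hence $\sigma=1$ from any tree on
the path to any later one, and their distance in $CV_k$ is the
logarithm of the ratio of their volumes. This is additive, so the path
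is a geodesic from $G$ to $G'$.

\subsection{Train-tracks and axes}\label{ssc:axes}

A fully irreducible $\phi$ is represented by a \emph{train-track map}
$g\co G\to G$ \cite{BH}, and $G$ is then called a \emph{train-track}
for $\phi$. The map $g$ sends vertices to vertices and stretches all
edges by one factor $\lambda>1$. For each edge $e$ the paths $g^r(e)$
are immersed, and the number of times they cross any given edge tends
to infinity with $r$. In particular some loop stays immersed under all
powers of $g$. Also, after subdividing its domain, a lift of $g^m$ is
a morphism $\widetilde G\to\lambda^{-m}\widetilde G\phi^m$ with at
least two gates at each vertex.

Folding gates gives a path from $G$ to $G\phi^m$. Its translates under
the powers of $\phi^m$ form a line, which is a geodesic by the
argument above. We call this line a \emph{$\phi^m$--periodic axis};
compare \cite{AK,HM}.

\section{Geometric relative twisting}\label{sc:geo}

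Let $T,T'$ be the universal covers of $G,G'\in CV_k$. An edge of
either tree divides $\partial F_k$ into two sides. Edges $e\subset T$
and $e'\subset T'$ \emph{cross} if each side of $e$ meets each side of
$e'$. The squares of the Guirardel core \cite{Gu} are exactly the
products of crossing edges \cite[Lemma 2.3]{BBC}. A track of the core
meets an axis of $a$ exactly when the corresponding edge separates
$a^{-\infty}$ from $a^{\infty}$. So the twist of \cite{CP}, normalized
as in the introduction, can be described without the core.

\begin{definition}\label{def:geo}
The twist $\tau_a(G,G')$ is the largest $N$ for which there are edges
$e\subset T$ and $e'\subset T'$ on the axes of $a$ such that $e'$
crosses both $e$ and $a^Ne$. It is zero if there is no such $N$.
\end{definition}

The link between crossing edges and vanishing paths comes from
\cite{BBC}.

\begin{proposition}\label{prop:geo}
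If $\tau_a(G,G')\geq N$, then every map $f\co T\to T'$ has a vanishing
path that $N$--covers $a$ and whose endpoints map to the midpoint of
an edge.
\end{proposition}

\begin{proof}
We may assume $\tau_a(G,G')=N$. Take $e,e'$ as in the definition, and
remove the interiors of $e$ and $a^Ne$ from $T$. Each of the two outer
components has ends on both sides of $e'$, so each contains a preimage
of the midpoint of $e'$. Join these two preimages.
\end{proof}

\section{Algebraic relative twisting}\label{sc:alg}

Let $\phi$ be fully irreducible, and let $h\co H\to H$ be a
train-track map for $\phi^{-1}$ with stretch factor $\mu$. Fix a lift
$\tilde h$, and let $\Psi$ be the automorphism representing
$\phi^{-1}$ for which $\tilde h(bx)=\Psi(b)\tilde h(x)$. We recall the
standard descriptions of the unstable lamination and tree
\cite{BFH,GJLL}. The leaves of $\Lambda_-$ are the lines in
$\widetilde H$ each of whose segments projects to a subpath of some
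$h^r(e)$. The $\mathbb R$--tree $T_-$ is the image of an equivariant
map $\pi\co\widetilde H\to T_-$, and
\[ d(\pi x,\pi y)=\lim_{j\to\infty}\mu^{-j}d(\tilde h^jx,\tilde h^jy),
\qquad \ell_{T_-}(a)=\lim_{j\to\infty}\mu^{-j}\ell_H(\Psi^j(a)). \]
In particular $\pi$ is isometric on leaves.

\begin{definition}[{\cite[Definition 4.1]{CP}}]\label{def:alg}
If $\ell_{T_-}(a)=0$, set $\tau_a(T_-,\Lambda_-)=0$. Otherwise
$\tau_a(T_-,\Lambda_-)$ is the supremum of $L/\ell_{T_-}(a)$, where
$L$ ranges over the lengths of the leaf segments that $\pi$ maps into
the axis of $a$.
\end{definition}

\begin{proposition}\label{prop:alg}
Suppose $\tau_a(T_-,\Lambda_-)>N$, and let $g\co G\to G$ be a
train-track map for $\phi$. For some $j\geq0$ and $m\geq1$, a lift of
$g^m$ has a vanishing path that $N$--covers $\Psi^j(a)$ and whose
endpoints map to a vertex.
\end{proposition}

\begin{proof}
Fix a map $\kappa\co\widetilde H\to\widetilde G$. By bounded
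cancellation there is a constant $C$ with this property: if two lines
in $\widetilde H$ share a segment of length $C$ centered at $w$, then
the lines in $\widetilde G$ with the same ends have the same nearest
point to $\kappa(w)$. So suppose a line in $\widetilde H$ follows the
axis of an element $c$ for length $N\ell_H(c)+C$. Applying the
property at two points $w$ and $c^Nw$, we see that the corresponding
line in $\widetilde G$ $N$--covers $c$.

Choose a leaf segment $[x,y]$ of length $L>N\ell_{T_-}(a)$ that $\pi$
maps into the axis of $a$. Put $x_j=\tilde h^jx$, $y_j=\tilde h^jy$
and $a_j=\Psi^j(a)$. The distance from $x_j$ to the axis of $a_j$ is
\[ \tfrac12\bigl(d(x_j,a_jx_j)-\ell_H(a_j)\bigr)=o(\mu^j), \]
because $\pi x$ is on the axis of $a$. The same holds for $y_j$. Hence
the leaf segment $[x_j,y_j]$ follows the axis of $a_j$ for length
$\mu^jL-o(\mu^j)$. Fix $j$ so large that this exceeds
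$N\ell_H(a_j)+C$.

Take a loop $\beta$ in $H$ that stays immersed under all powers of
$h$, and let $\beta_m$ be the immersed loop in $G$ in the class of
$h^m(\beta)$. The segment $[x_j,y_j]$ projects into some $h^r(e)$. So
for large $m$ the loop $h^m(\beta)$ contains arbitrarily many copies
of this segment, arbitrarily far apart. By the first paragraph,
$\beta_m$ then contains arbitrarily many disjoint arcs that each run
$N$ times around the loop of $a_j$. Fix $m$ so that there are more
than $2B$ such arcs, where $B$ is the number of edges in the edge path
$\beta_0$.

The edge path $g^m(\beta_m)$ cyclically reduces to $\beta_0$. It
therefore consists of $B$ surviving edges, separated by paths that
reduce to points. Accordingly $\beta_m$ consists of $B$ pieces, each
contained in an edge, separated by projections of vanishing paths.
Each piece meets at most two of our arcs. So one of the arcs lies in
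the projection of a vanishing path, and a translate of that path
$N$--covers $a_j$.
\end{proof}

\section{Finding small cycles}\label{sc:small}

In this section all maps are morphisms, and vanishing paths begin and
end at vertices. The first lemma says that making $a$ legal costs at
most one period.

\begin{lemma}\label{lem:fold}
Let $S_0\to S_1\to\dots\to T'$ be a sequence of gate folds, and let
$S$ be the first tree in it in which the axis of $a$ is legal. If a
vanishing path in $S_0$ $N$--covers $a$, where $N\geq2$, then a
vanishing path in $S$ $(N-1)$--covers $a$.
\end{lemma}

\begin{proof}
We may assume $S\neq S_0$. At each stage let $A$ be the axis of $a$,
and let $\gamma$ be the tightened image of the given vanishing path.
Call a vertex of $A$ \emph{illegal} if the turn of $A$ there is
illegal, and \emph{held} if $\gamma$ contains at least $N$ of its
$\la a\ra$--translates. In $S_0$ every vertex of $A$ is held. It
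suffices to find one held vertex in $S$.

Consider the fold $q$ of a gate $D$. A \emph{peak} of a segment or
line is a vertex at which two of its edges lie in one translate of
$D$. By \eqref{eq:flip}, peaks are never adjacent, and $q$ identifies
two edges of the path only if they meet at a peak. So the image of the
path is tightened by deleting the two edges at each peak. In
particular, every vertex that is not a peak maps into the tightened
image.

Let $A_1,\gamma_1$ be the tightened images of $A,\gamma$. For a vertex
$w$ of $A$ define $w_1\in A_1$ to be the common image of the two
neighbors of $w$ if $w$ is a peak of $A$, and to be $q(w)$ otherwise.
This assignment commutes with $a$. We make two observations.

\smallskip
(1) \emph{Every illegal vertex of $A_1$ is $w_1$ for some illegal
vertex $w$ of $A$.} Indeed, a turn of $A_1$ either lies where a peak
was deleted, or is the image of a turn of $A$.

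\smallskip
(2) \emph{If $w$ is illegal and held, then $w_1$ is held.} It is
enough to show that $w\in\gamma$ implies $w_1\in\gamma_1$, and to
apply this to the translates of $w$. As $N\geq2$, the segment
$A\cap\gamma$ contains an edge $d$ starting at $w$. If $d\notin F_kD$,
then $w$ is a peak of neither path, and $w_1=q(w)\in\gamma_1$. If
$d\in F_kD$, then $w$ is a peak of $A$, because $w$ is illegal and $D$
is an entire gate. In this case $w_1$ is the image of the terminal
vertex of $d$, which by \eqref{eq:flip} is not a peak of $\gamma$.
Again $w_1\in\gamma_1$.

\smallskip
By induction, all illegal vertices are held at every stage. The tree
preceding $S$ has an illegal vertex, so (2) gives a held vertex in
$S$.
\end{proof}

The second lemma says that once $a$ is legal, the remaining periods
must be paid for in volume.

\begin{lemma}\label{lem:count}
Let $f\co S\to T'$ be a morphism for which the axis $A$ of $a$ is
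legal, and let $\gamma$ be a vanishing path. Then $I=\gamma\cap A$ has
length less than $\vol(S)+\ell_S(a)$.
\end{lemma}

\begin{proof}
We may assume that $I$ contains an edge. Let $p$ be the midpoint of an
edge of $T'$, and put
\[ Z=f^{-1}(p),\qquad \Gamma=\{b\in F_k \mid p\in f(bI)\}. \]
Let $r$ be the number of cosets $b\la a\ra$ that meet $\Gamma$. The
edge of $T'/F_k$ below $p$ is covered $|Z|$ times by $S/F_k$, exactly
$|\Gamma|$ times by $I$, and at least $r$ times by $A/\la a\ra$. We
will show that
\begin{equation}\label{eq:count}
|Z|\geq|\Gamma|-r+2\qquad\text{whenever }\Gamma\neq\emptyset.
\end{equation}
Multiplying by the length of the edge and summing over the edges of
$T'/F_k$ then proves the lemma.

Subdivide $S$ at $Z$. Let $K$ be the convex hull of $Z$ with a new
edge attached at each point of $Z$. Orient the new edges away from
$Z$, and orient the others so that their images point toward $p$.

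Write $\gamma=[x,u]\cup[u,v]\cup[v,y]$, where $[u,v]$ is the maximal
legal subpath containing $I$. For $b\in\Gamma$, let $z_b$ be the point
of $Z$ on $bI$. It is the only point of $Z$ on the legal line $bA$, so
it depends only on the coset $b\la a\ra$. Since $p$ separates $f(bu)$
from $f(bv)$, while $f(bx)=f(by)$, at least one of $b[x,u]$ and
$b[v,y]$ meets $Z$. Choose one that does, and let $w_b$ be $bu$ or
$bv$ accordingly. Then $w_b$ lies between two points of $Z$ on
$b\gamma$, so the turn $\theta_b$ of $b\gamma$ at $w_b$ lies in $K$.
The legal segment $[w_b,z_b]$ is oriented toward $z_b$. By maximality
of $[u,v]$ the turn $\theta_b$ is illegal, so both of its edges point
away from $w_b$. Put
\[ \Theta=\{\theta_b\mid b\in\Gamma\},\qquad
   U=\bigcup_{b\in\Gamma}[w_b,z_b]\subset K. \]
Since the action is free, at most two turns of $\Theta$ are based at
any vertex.

Suppose a component of $U$ has $\nu$ vertices, at which $t$ turns of
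$\Theta$ are based. Each of these vertices has an outgoing edge in
$K$, and a vertex carrying $i\in\{1,2\}$ of the turns has at least
$i+1$. So at least $\nu+t$ edges of $K$ meet the component. Of these,
$\nu-1$ have both endpoints in it. The sum of $\val_K(w)-2$ over its
vertices is therefore at least $t-1$. The tree $K$ has $|Z|$ leaves,
so the same sum over all its non-leaf vertices is $|Z|-2$. Hence
\begin{equation}\label{eq:leaves}
|Z|-2\geq|\Theta|-|\pi_0(U)|.
\end{equation}

Segments $[w_b,z_b]$ from one coset share an endpoint, so $U$ has at
most $r$ components. If the turns $\theta_b$ are distinct, this gives
\eqref{eq:count}. Otherwise they coincide in $\delta$ pairs, and
$|\Theta|=|\Gamma|-\delta$. We claim that the $2\delta$ elements
involved lie in distinct cosets. The two segments of a pair meet, so
the claim gives $|\pi_0(U)|\leq r-\delta$, and \eqref{eq:count} again
follows from \eqref{eq:leaves}.

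To prove the claim, let $\theta_b=\theta_c$ be such a pair, with
$w_b=bu$ and $w_c=cv$. Then $s=b^{-1}c$ is the unique element taking
$v$ to $u$, so it is the same for all pairs. Let $A'=f(A)$. The
segments $[w_b,z_b]$ and $[w_c,z_c]$ have the same image, so $bA'$ and
$cA'$ pass through $p$ in opposite directions. Thus $s$ maps the
interval $J=A'\cap s^{-1}A'$ into $A'$, reversing direction. Identify
$A'$ with $\mathbb R$ so that $s$ acts on $J$ as $\xi\mapsto-\xi$. No
multiple of $\ell_S(a)/2$ lies in $J$, since $s$ would agree at that
point with a power of $a$, and so would equal that power. Hence
$J\cup-J$ injects into $A'/\la a\ra$. This set contains $b^{-1}p$ and
$c^{-1}p$ for every pair, which proves the claim.
\end{proof}

Together the lemmas give a form of \cite[Proposition 5.1]{CP}.

\begin{proposition}\label{prop:short}
Let $S_0\to\dots\to T'$ be a sequence of gate folds. If a vanishing
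path in $S_0$ $(n+2)$--covers $a$, then $\ell_S(a)<\vol(S)/n$ for some
tree $S$ in the sequence.
\end{proposition}

\begin{proof}
Let $S$ be the first tree in which the axis of $a$ is legal. Lemmas
\ref{lem:fold} and \ref{lem:count} give
$(n+1)\ell_S(a)<\vol(S)+\ell_S(a)$.
\end{proof}

\begin{theorem}\label{th:geo}
Any $G,G'\in CV_k$ are joined by a geodesic with the following
property. Whenever $\tau_a(G,G')\geq n+2$, the geodesic contains a
graph $G_0$ with $\ell_{G_0}(a)<1/n$.
\end{theorem}

\begin{proof}
Take the map $f$ and the geodesic of Section \ref{ssc:geodesics}.
Proposition \ref{prop:geo} gives a vanishing path of $f$ that
$(n+2)$--covers $a$. After the edges are shrunk it still does so, and
its endpoints are vertices of $S_0$. Apply Proposition
\ref{prop:short} and rescale $S$ to volume one.
\end{proof}

\begin{theorem}\label{th:alg}
Let $\phi$ be fully irreducible with $\tau_a(T_-,\Lambda_-)>n+2$, and
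let $G$ be a train-track for $\phi$. For some $j\geq0$ and $m\geq1$
there is a $\phi^m$--periodic axis $\CL$ through $G$ that contains a
graph $G_0$ with $\ell_{G_0}(\phi^{-j}(a))<1/n$. Thus $\CL$ meets
$CV_k^{1/n}$, and $a$ itself is shorter than $1/n$ at a point of the
axis $\CL\phi^{-j}$.
\end{theorem}

\begin{proof}
Take $j$ and $m$ from Proposition \ref{prop:alg} with $N=n+2$. Apply
Proposition \ref{prop:short} to $\Psi^j(a)$ and to the gate folds that
define the axis in Section \ref{ssc:axes}.
\end{proof}

\section{Example}\label{sc:example}

For each $n$ we construct $G,G'\in CV_5$ and $a\in F_5$ with two
properties. First, an edge $e'$ on the axis of $a$ in $\widetilde G'$
crosses $n+2$ edges $e,ae,\dots,a^{n+1}e$ on the axis in
$\widetilde G$. Second, $a$ is longer than $1/n$ at every point of
every geodesic from $G$ to $G'$. So $n+2$ cannot be replaced by $n+1$
in Theorem \ref{th:geo}, and the theorem fails if the twist is taken
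to be the number of edges crossed.

\subsection{The graphs}

Let $G'$ be the rose with petals $x,y,z,r,t$ of length one. Bars
denote inverses. Put
\[ X=x^9,\qquad w=y\bar Xz,\qquad a=Xwr, \]
so that $\ell_{G'}(a)=21$. The graph $G$ has two vertices $v_0,v_1$.
It has loops $E,W,Y$ at $v_0$, edges $P,R$ from $v_0$ to $v_1$, and an
edge $Q$ from $v_1$ to $v_0$. Map it to $G'$ by
\begin{gather*}
E\mapsto x,\qquad W\mapsto w,\qquad
Y\mapsto(\bar y\bar X\bar r\bar zX)^{n-1}\bar y\bar xt,\\
P\mapsto Xw,\qquad R\mapsto r,\qquad Q\mapsto rzrx.
\end{gather*}
The image of $\pi_1(G,v_0)$ contains, in turn, $x,w,r,z,y,t$. As $G$
has rank five, the map is a homotopy equivalence, and we use it to
mark $G$. Give each edge the length of its image, so that
$\vol(G)=40+21(n-1)$. If $V=E^9W$, then $a$ is represented by the
immersed loop $\alpha=VR\bar PV$, of length $61$.

\subsection{The twist}

In the universal covers, let $e$ be the first edge of the path
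$\alpha$ from the base vertex, and let $e'$ be the last edge of the
path $ax^9$ from the base vertex. Both are on the axis of $a$.
Consider the immersed rays
\[ PQ\bar E\bar VP\bar R\,\bar W\bar W\cdots
   \qquad\text{and}\qquad
   \alpha^{n+1}E\bar Q\bar P\alpha E^9\,YY\cdots \]
in $G$. The first lifts to a ray through none of the edges
$e,\dots,a^{n+1}e$, and the second to a ray through all of them. In
$G'$ they tighten to $ax^9\bar y\cdots$ and $ax^8t\cdots$, so the
first passes through $e'$ and the second does not. These two ends,
together with $a^{\pm\infty}$, show that $e'$ crosses each of
$e,\dots,a^{n+1}e$.

\subsection{The length of the loop}

Let $\rho=VVR\bar P$, a cyclic permutation of $\alpha$. The loop
$\rho W$ maps to a cyclically reduced word, so $\sigma(G,G')=1$. Any
graph $S$ on a geodesic from $G$ to $G'$ can therefore be scaled so
that $\sigma(G,S)=\sigma(S,G')=1$. Let $\psi\co G\to S$ be a
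$1$--Lipschitz change of marking. The class of $\rho W$ has the same
length in all three graphs, so $\psi$ immerses $\rho$ isometrically.

Suppose that a length $s$ cancels at each end of $\psi(\rho)$ when it
is cyclically tightened. Then $\ell_S(a)=61-2s$. Since
$\ell_S(a)\geq\ell_{G'}(a)=21$, we have $s\leq20$. So the initial
segment of $P$ of length $s$ is mapped into $\psi(E\cup W)$. As $\psi$
is onto,
\[ \vol(S)\leq 40-s+21(n-1)<(61-2s)+21(n-1)\leq n\,\ell_S(a). \]
Thus $a$ is longer than $1/n$ once $S$ is rescaled to volume one.

\end{document}
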